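\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dH}{\mathrm d_H}
\newcommand{\dAW}{\mathrm d_{\mathrm{AW}}}
\newcommand{\Mto}{\xrightarrow{\mathrm M}}
\newcommand{\vol}{\mu_{\mathrm{leb}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\intt}{int}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\inner}{\langle}{\rangle}

\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{theorem}[de]{Theorem}
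\theoremstyle{remark}
\newtheorem{remark}[de]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title{A short proof of Mosco convergence on rough planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Mosco convergence theorem of R\"osler and
Stepanenko for rough planar domains. The argument combines the maximum
principle with an integration over the circles about a single boundary point.
It involves no capacities, coverings or cut-off functions, and most of the
original geometric hypotheses turn out to be unnecessary. In particular, every
Jordan domain and the interior of the Mandelbrot set are admissible. As an
application, we obtain a simpler universal algorithm for the Dirichlet
eigenvalues of such sets.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to explain, as simply as possible, why the Dirichlet
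Laplacian on a rough planar domain $\cO$ can be approximated using open sets
$\cO_n$ that need not lie inside $\cO$. R\"osler and Stepanenko
\cite[Th.~2.3]{RS} showed that, under a list of topological and
measure-theoretic hypotheses, the condition
\begin{equation}\label{eq:haus}
  l(n):=\dH(\cO,\cO_n)+\dH(\partial\cO,\partial\cO_n)\to0
  \quad\text{as}\quad n\to\infty
\end{equation}
forces $\cO_n$ to converge to $\cO$ in the \emph{Mosco sense}. They deduced
that one sequence of algorithms computes the Dirichlet spectrum of all such
domains. Their proof rests on a Poincar\'e-type inequality near the boundary,
obtained from a combinatorial construction of paths, and on a topological study
of $\partial\cO_n$ which makes this inequality uniform in $n$.

We show that both ingredients can be dispensed with
(cf.~Theorem~\ref{th:mosco}). By a standard reduction, the only issue is whether
a function in $H^1(\R^2)$ that vanishes outside $\overline\cO$ belongs to
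$H^1_0(\cO)$ (cf.~Theorem~\ref{th:stable}). After subtracting its projection
onto $H^1_0(\cO)$, we are left with a function $h$ that obeys the maximum
principle in $\cO$. If $h>t>0$ somewhere in $\cO$, then a connected component of
$\{h>t\}$ must therefore reach some point $x\in\partial\cO$. On every small
circle about $x$, the function $h$ then passes from $0$ to $t$. This requires
infinite energy, because $\int_0^1\rho^{-1}\dd\rho=\infty$.

The same result shows that the finite element method on a square grid converges
without any inner refinement or a posteriori error bound. This recovers the
computational theorem of \cite{RS} for a larger class of sets
(cf.~Theorem~\ref{th:sci}).

\subsection*{Organisation of the paper}
Section~\ref{sec:overview} contains the statements and a discussion of earlier
work. Sections~\ref{sec:stable} and~\ref{sec:mosco} contain the complete proof
of the Mosco convergence theorem. The computational application is treated in
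Section~\ref{sec:alg}.

\subsection*{Notation and conventions}
\begin{itemize}
\item $\cO\subset\R^2$ is always a non-empty, bounded, open set, and
  $E:=\R^2\setminus\overline\cO=\intt(\cO^c)$ is its \emph{exterior}. We call
  $\cO$ \emph{regular} if $\cO=\intt(\overline\cO)$ or, equivalently,
  $\cO^c=\overline E$.
\item $B_\rho(x)$ and $S_\rho(x)$ are the open disc and the circle with centre
  $x$ and radius $\rho$. Arc length is written $\mathrm ds$, and area $\vol$.
\item $\#_c(A)$ counts the connected components of $A$.
\item $\dH(A,B):=\max\{\sup_{x\in A}\dist(x,B),\,\sup_{x\in B}\dist(x,A)\}$ is
  the Hausdorff distance. It is infinite if exactly one of the sets is empty.
\item For open $U\subset\R^2$, we regard $H^1_0(U)$ as the closure of
  $C_c^\infty(U)$ in $H^1(\R^2)$, which carries the inner product
  $\int(uv+\nabla u\cdot\nabla v)$. Functions are real-valued; in the complex
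  case, treat real and imaginary parts separately.
\item $\lambda_1(\cO)\le\lambda_2(\cO)\le\cdots$ are the Dirichlet eigenvalues
  of $\cO$, repeated according to multiplicity, and $\sigma(\cO)$ is the set
  that they form.
\end{itemize}

\section{Preliminaries and overview of results}\label{sec:overview}

We state the Mosco convergence theorem in Section~\ref{sub:mosco}, the result
on which it rests in Section~\ref{sub:stable}, and the application in
Section~\ref{sub:sci}.

\subsection{Mosco convergence}\label{sub:mosco}

\begin{de}\label{de:mosco}
For open sets $\cO_n\subset\R^2$, $n\in\N$, we write $\cO_n\Mto\cO$, and speak
of convergence in the \emph{Mosco sense}, when the following hold.
\begin{enumerate}
\item If $u_n\in H^1_0(\cO_n)$ and a subsequence of $(u_n)$ tends weakly to $u$
  in $H^1(\R^2)$, then $u\in H^1_0(\cO)$.
\item Each $u\in H^1_0(\cO)$ is the strong limit in $H^1(\R^2)$ of a sequence
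  $u_n\in H^1_0(\cO_n)$.
\end{enumerate}
\end{de}

Only one geometric property of $\cO$ will be used.

\begin{de}
$\cO$ satisfies the \emph{circle condition} if for each $x\in\partial\cO$ there
is $R=R(x)>0$ such that $S_\rho(x)\cap E\ne\emptyset$ for all $0<\rho<R$.
\end{de}

\begin{theorem}\label{th:mosco}
Let $\cO\subset\R^2$ be a non-empty, bounded, open set. Assume that $\cO$ is
regular with $\#_c\intt(\cO^c)<\infty$ or, more generally, that $\cO$ satisfies
the circle condition. Then $\cO_n\Mto\cO$ for every sequence of open sets
$\cO_n\subset\R^2$ satisfying \eqref{eq:haus}.
\end{theorem}

This contains \cite[Th.~2.3]{RS}. There, besides regularity and
$\#_c\intt(\cO^c)<\infty$, it is assumed that $\cO$ is connected, that
$\vol(\partial\cO)=0$, that the diameters of the path components of
$\partial\cO$ have a positive lower bound, that
$\#_c\intt(\cO^c)=\#_c(\cO^c)$, and that each $\partial\cO_n$ is locally
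connected.

To justify the words ``more generally'', apply the intermediate value theorem to
$z\mapsto|z-x|$. For any connected set $A\subset\R^2$, this gives
\begin{equation}\label{eq:ivt}
  x\in\overline A,\quad y\in A,\quad 0<\rho<|x-y|
  \qquad\Longrightarrow\qquad S_\rho(x)\cap A\neq\emptyset .
\end{equation}
If $\cO$ is regular, then each $x\in\partial\cO$ lies in
$\overline E\setminus E$. If also $\#_c(E)<\infty$, then $x$ lies in the closure
of one component $A$ of $E$, and \eqref{eq:ivt} yields the circle condition.

\subsubsection*{Examples}
The next two classes go beyond the hypotheses of \cite{RS}.

\begin{example}[Jordan domains]
If $\cO$ is the inside of a Jordan curve, then $E$ is connected and
$\partial E=\partial\cO$. The circle condition follows from \eqref{eq:ivt}, even
when the curve has positive area.
\end{example}

\begin{example}[Filled Julia sets and the Mandelbrot set]
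Let $K\subset\R^2$ be compact with connected complement, and suppose that
$\cO:=\intt(K)$ is non-empty. Then $K^c\subset E$ and
$\partial\cO\subset\partial K$, so \eqref{eq:ivt} with $A=K^c$ gives the circle
condition. One may take for $K$ the Mandelbrot set, or any polynomial filled
Julia set with interior points.
\end{example}

\subsection{Stability}\label{sub:stable}

The substance of Theorem~\ref{th:mosco} lies in the following statement about
the limit set alone. A set for which its conclusion holds is called
\emph{stable}.

\begin{theorem}\label{th:stable}
Suppose that $\cO$ satisfies the circle condition. If $u\in H^1(\R^2)$ vanishes
almost everywhere on $E$, then $u\in H^1_0(\cO)$.
\end{theorem}

\subsubsection*{Comparison to known results}

The notion of stability goes back to Keldysh \cite{Keldysh}. Its use for
convergence of domains is standard \cite{RT,Daners,GLM}, and
Section~\ref{sec:mosco} reproduces this reduction for completeness. The theorem
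of \v{S}ver\'ak \cite{Sverak} is also related, but it requires a uniform bound
on the number of holes of $\cO_n$, which \eqref{eq:haus} does not provide.

Our contribution is the proof of Theorem~\ref{th:stable}, rather than its
statement, which can be extracted from classical potential theory. Indeed,
Beurling's criterion shows that $E$ is not thin at any point of $\partial\cO$.
The quasi-continuous representative of $u$, being finely continuous
quasi-everywhere, then vanishes quasi-everywhere on $\cO^c$, and the
Havin--Bagby theorem concludes (see \cite{Bagby} and
\cite[Chs.~6, 9 and 11]{AH}). None of this theory is used below.

The closest short proof that we know is due to Grosjean, Lemenant and Mougenot
\cite{GLM}. They prove stability, and hence Mosco convergence, when
$\vol(\partial\cO)=0$ and $E$ satisfies a uniform capacity density condition.
Together with the classical lower bound for the capacity of a planar continuum,
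this also implies \cite[Th.~2.3]{RS}. Their argument quotes a capacitary
Poincar\'e inequality, sums it over a covering of $\partial\cO$ with bounded
overlap, and uses the result to control a sequence of cut-off functions. It has
the advantage of working in all dimensions and for Sobolev spaces of all orders.
Our argument is specific to the plane, but it omits all of these steps. Since it
takes place at one boundary point, it also needs no uniformity. It is purely
qualitative, and does not reprove the explicit inequality \cite[Th.~2.4]{RS}.

The individual tools are old. Lemma~\ref{lem:circle} is a form of the
Courant--Lebesgue lemma, whose use alongside a maximum principle goes back to
Lebesgue's treatment of the planar Dirichlet problem \cite{Lebesgue,Courant}.
Hayman \cite[Lem.~1]{Hayman} also exploited the presence of a zero on each
circle about a boundary point (see also \cite{BB}). The method of orthogonal
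projection is that of Weyl \cite{Weyl}.

\subsection{Computational eigenvalue problem for the Laplacian}\label{sub:sci}

We recall what is needed from the theory of the Solvability Complexity Index
(SCI) \cite{Hansen,BCHNS}, in the setting of \cite[\S\S2.3--2.4]{RS}. Let $\cS$
be a class of non-empty, bounded, open subsets of $\R^2$. A \emph{general
algorithm} $\Gamma$ assigns to each $\cO\in\cS$ a non-empty closed set
$\Gamma(\cO)\subset\C$, after testing the points of a finite set
$P=P(\cO)\subset\R^2$ for membership of $\cO$. It must test the same points, and
give the same output, for every $\cO'\in\cS$ with $\cO'\cap P=\cO\cap P$. A
sequence $(\Gamma_n)$ is \emph{arithmetic} if a single procedure produces the
finite set $\Gamma_n(\cO)$ from $n$ and these tests by finitely many arithmetic
operations and comparisons. It is \emph{convergent} if
$\dAW(\Gamma_n(\cO),\sigma(\cO))\to0$ for all $\cO\in\cS$, where
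\[
  \dAW(A,B):=\sum_{k=1}^\infty2^{-k}
  \min\Big\{1,\ \sup_{|z|<k}|\dist(z,A)-\dist(z,B)|\Big\}
\]
is the Attouch--Wets metric.

The spectral problem on $\cS$ belongs to $\Delta_2^A$ if it admits a convergent
arithmetic sequence. It belongs to $\Sigma_1^G$, respectively $\Pi_1^G$, if it
admits a convergent sequence of general algorithms such that for each $n$ and
$\cO\in\cS$ there is a closed set $X\subset\C$ with
\begin{align}
  \Gamma_n(\cO)\subset X\quad&\text{and}\quad\dAW(X,\sigma(\cO))\le2^{-n},
  \quad\text{respectively}\label{eq:Sigma}\\
  \sigma(\cO)\subset X\quad&\text{and}\quad\dAW(X,\Gamma_n(\cO))\le2^{-n}.
  \label{eq:Pi}
\end{align}

\subsubsection*{Statement of SCI results}
The circle condition suffices for computability in one limit, but not for error
control.

\begin{theorem}\label{th:sci}
Suppose that every member of $\cS$ satisfies the circle condition.
\begin{enumerate}[label=\rm(\roman*)]
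\item The spectral problem on $\cS$ belongs to $\Delta_2^A$.
\item If $\cS$ contains the inside of every simple polygon, then the problem
  does not belong to $\Sigma_1^G\cup\Pi_1^G$.
\end{enumerate}
\end{theorem}

\subsubsection*{Discussion of SCI results}
Taking for $\cS$ the domains admitted in \cite[Th.~2.3]{RS}, we recover
\cite[Th.~2.16]{RS}. The algorithm given there builds a pixelated domain and
refines a mesh on it until a certified error bound is met. Ours uses one matrix
pencil for each $n$. Part (ii) is independent of the analysis above, and its
proof is a variant of the one in \cite{RS}.

\section{Stability}\label{sec:stable}

In this section we prove Theorem~\ref{th:stable}. We use two textbook facts,
neither of which concerns boundaries.
\begin{enumerate}[label=(F\arabic*)]
\item Let $u\in H^1(\R^2)$ and $x\in\R^2$. For almost every $\rho>0$, the
  restriction of $u$ to $S_\rho(x)$ agrees almost everywhere with an absolutely
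  continuous function $f$ whose arc length derivative satisfies
  $|f'|\le|\nabla u|$ almost everywhere. This is absolute continuity on lines,
  in polar coordinates \cite[Ths.~2.1.4 and 2.2.2]{Ziemer}.
\item A locally integrable distributional solution of $\Delta h=h$ on an open
  set has a smooth representative there. This is Weyl's lemma \cite{Weyl},
  applied to the weakly harmonic function $h(x_1,x_2)\cos x_3$.
\end{enumerate}

\subsection{An estimate on circles}

Let $m_{u,x}(\rho)$ denote the essential supremum of $|u|$ on $S_\rho(x)$ with
respect to arc length. By Fubini's theorem, a change of representative of $u$
affects only a null set of radii.

\begin{lemma}\label{lem:circle}
Let $u\in H^1(\R^2)$ vanish almost everywhere on $E$. If $S_\rho(x)$ meets $E$
for all $0<\rho<R$, then
\begin{equation}\label{eq:circle}
  \int_0^R m_{u,x}(\rho)^2\,\frac{\mathrm d\rho}{\rho}
  \le2\pi\norm{\nabla u}_{L^2(B_R(x))}^2 .
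\end{equation}
\end{lemma}

\begin{proof}
As $E$ is open, it contains an arc of each of these circles. Hence, for almost
every $\rho\in(0,R)$, the function $f$ in (F1) has a zero. Integrating $f'$ from
this zero and applying the Cauchy--Schwarz inequality, we get
\[
  m_{u,x}(\rho)^2\le\bigg(\int_{S_\rho(x)}|\nabla u|\dd s\bigg)^2
  \le2\pi\rho\int_{S_\rho(x)}|\nabla u|^2\dd s .
\]
Now divide by $\rho$ and integrate over $(0,R)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:stable}}

Write $u=v+h$, where $v\in H^1_0(\cO)$ and $h$ is orthogonal to $H^1_0(\cO)$ in
$H^1(\R^2)$. We must show that $h=0$. Like $u$ and $v$, the function $h$
vanishes almost everywhere on $E$, so Lemma~\ref{lem:circle} applies to $h$ at
every point of $\partial\cO$. Orthogonality to $C_c^\infty(\cO)$ means that
$\Delta h=h$ in $\cO$, so by (F2) we may take $h$ to be smooth in $\cO$.

\smallskip\noindent
\emph{Step 1 ($h$ vanishes in $\cO$).}
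Suppose not. Changing the sign of $u$ if necessary, we find $y\in\cO$ and $t$
with $h(y)>t>0$. Let $G$ be the connected component of the open set
$\{z\in\cO:h(z)>t\}$ that contains $y$. Then $G$ is open and bounded.

If $\overline G$ were contained in $\cO$, then $h$ would equal $t$ on
$\partial G$, and would attain its maximum over $\overline G$ at a point of $G$.
At that point $0\ge\Delta h=h>t$, which is absurd. Hence there is a point
$x\in\overline G\cap\partial\cO$.

By \eqref{eq:ivt}, every circle $S_\rho(x)$ with $0<\rho<|x-y|$ meets the open
set $G$, and so contains an arc on which $h>t$. Thus $m_{h,x}(\rho)\ge t$ for
all small $\rho$. The integral on the left of \eqref{eq:circle} therefore
diverges for $h$, a contradiction.

\smallskip
If $\vol(\partial\cO)=0$, as is assumed in \cite{RS}, the proof ends here.

\smallskip\noindent
\emph{Step 2 (Boundaries of positive area).}
Let $x\in\partial\cO$. By Lemma~\ref{lem:circle}, as $r\to0$,
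\[
  \frac1{\pi r^2}\int_{B_r(x)}h^2
  \le\frac2{r^2}\int_0^r m_{h,x}(\rho)^2\rho\dd\rho
  \le2\int_0^r m_{h,x}(\rho)^2\,\frac{\mathrm d\rho}{\rho}\to0 .
\]
Lebesgue's differentiation theorem now gives $h=0$ almost everywhere on
$\partial\cO$. Since $\R^2=\cO\cup\partial\cO\cup E$, we conclude that $h=0$.
\qed

\section{Mosco convergence}\label{sec:mosco}

It remains to pass from the limit set to the approximating sets.

\subsection{From Hausdorff convergence to compact subsets}

We need only the following consequence of \eqref{eq:haus}.

\begin{lemma}\label{lem:compact}
If the open sets $\cO_n$ satisfy \eqref{eq:haus}, then
\begin{enumerate}[label=\rm(\alph*)]
\item each compact $K\subset E$ is disjoint from $\cO_n$ for all large $n$;
\item each compact $K\subset\cO$ is contained in $\cO_n$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (a) holds as soon as $l(n)<\dist(K,\cO)$. For (b), suppose that
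$l(n)<\delta:=\frac12\dist(K,\partial\cO)$ and let $x\in K$. The disc
$B_\delta(x)$ meets $\cO_n$, because $\dH(\cO,\cO_n)<\delta$. It misses
$\partial\cO_n$, because $\dH(\partial\cO,\partial\cO_n)<\delta$. Being
connected, it lies in $\cO_n$.
\end{proof}

\subsection{Proof of Theorem \ref{th:mosco}}

We check the two conditions of Definition~\ref{de:mosco}.

\smallskip\noindent
\emph{Condition (1).}
Let $u$ be the weak limit of a subsequence of $u_n\in H^1_0(\cO_n)$, and let
$\varphi\in C_c^\infty(E)$. By Lemma~\ref{lem:compact}(a), $\int u_n\varphi=0$
for large $n$, so $\int u\varphi=0$. Hence $u$ vanishes almost everywhere on
$E$, and Theorem~\ref{th:stable} gives $u\in H^1_0(\cO)$.

\smallskip\noindent
\emph{Condition (2).}
Given $u\in H^1_0(\cO)$, let $u_n$ be its orthogonal projection onto
$H^1_0(\cO_n)$. By Lemma~\ref{lem:compact}(b), each $\varphi\in C_c^\infty(\cO)$
belongs to $H^1_0(\cO_n)$ for large $n$. Therefore
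$\limsup_n\norm{u-u_n}_{H^1}\le\norm{u-\varphi}_{H^1}$, and the right-hand side
can be made arbitrarily small. \qed

\begin{remark}[Pixelated domains]
The pixelated domain $\cO_n$ of \cite{RS} is the interior of the union of the
squares $j+[-\frac1{2n},\frac1{2n}]^2$ with $j\in\cO\cap n^{-1}\Z^2$. It lies
within distance $1/n$ of $\cO$, and it contains every point at distance more
than $1/n$ from $\cO^c$. So (a) and (b) are immediate. As the proof above uses
nothing else about $\cO_n$, these sets converge to $\cO$ in the Mosco sense
whenever the circle condition holds.
\end{remark}

\section{Arithmetic algorithms for the spectral problem}\label{sec:alg}

In this section we deduce Theorem~\ref{th:sci}. Throughout, $\cO$ satisfies the
circle condition.

\subsection{Matrix pencil approximation}

Let $L_n:=\{j\in n^{-1}\Z^2:|j|\le n,\ j\in\cO\}$, and let
$V_n\subset H^1(\R^2)$ be spanned by the hat functions
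\[
  \phi_j(x):=(1-n|x_1-j_1|)_+\,(1-n|x_2-j_2|)_+\qquad(j\in L_n).
\]
They need not belong to $H^1_0(\cO)$, but their supports lie within distance
$\sqrt2/n$ of $\cO$. The symmetric matrices
\[
  A_n:=\big(\inner{\nabla\phi_i,\nabla\phi_j}_{L^2(\R^2)}\big)_{i,j\in L_n},
  \qquad
  M_n:=\big(\inner{\phi_i,\phi_j}_{L^2(\R^2)}\big)_{i,j\in L_n}
\]
have rational entries, obtained by integrating polynomials over grid squares,
and $M_n$ is positive definite. The eigenvalues
$0\le\lambda_1^n\le\lambda_2^n\le\cdots$ of the pencil $(A_n,M_n)$ are the
min-max values on $V_n$ of the quotient
$\cR(v):=\norm{\nabla v}_{L^2}^2/\norm{v}_{L^2}^2$. Since $\dim V_n\to\infty$,
each $\lambda_k^n$ is defined for large $n$.

\begin{prop}\label{prop:eig}
For every $k\in\N$, we have $\lambda_k^n\to\lambda_k(\cO)$ as $n\to\infty$.
\end{prop}

\begin{proof}
\emph{Step 1 (Upper bound).}
For $w\in C_c^\infty(\cO)$ and large $n$, the function
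$I_nw:=\sum_{j\in L_n}w(j)\phi_j\in V_n$ is the bilinear interpolant of $w$ on
the whole grid, so $I_nw\to w$ in $H^1(\R^2)$ by Taylor's theorem. Let
$W\subset C_c^\infty(\cO)$ be a $k$-dimensional subspace. The convergence is
uniform on its unit sphere. Hence $\dim I_nW=k$ for large $n$, and
$\limsup_n\lambda_k^n\le\max_{W\setminus\{0\}}\cR$. By density and the min-max
principle, the infimum of the right-hand side over $W$ is $\lambda_k(\cO)$.

\smallskip\noindent
\emph{Step 2 (Lower bound).}
Pass to a subsequence along which $\lambda_k^n$ tends to
$\lambda:=\liminf_n\lambda_k^n<\infty$. Let $v_1^n,\dots,v_k^n\in V_n$ be
$L^2$-orthonormal eigenfunctions for $\lambda_1^n,\dots,\lambda_k^n$. They are
bounded in $H^1(\R^2)$ and supported in a fixed disc. By Rellich's theorem,
along a further subsequence, each $v_i^n$ converges to some $v_i$ weakly in
$H^1$ and strongly in $L^2$. The $v_i$ are $L^2$-orthonormal and vanish almost
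everywhere on $E$, so they lie in $H^1_0(\cO)$ by Theorem~\ref{th:stable}. For
each unit vector $a\in\R^k$,
\[
  \norm[\Big]{\nabla\sum_ia_iv_i}_{L^2}^2
  \le\liminf_n\norm[\Big]{\nabla\sum_ia_iv_i^n}_{L^2}^2\le\lambda .
\]
The min-max principle gives $\lambda_k(\cO)\le\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{th:sci} (i)}

Define
\[
  \Gamma_n(\cO):=\{n\}\cup
  \big\{t\in n^{-1}\Z\cap[0,n]:|t-\lambda_k^n|\le1/n\text{ for some }k\big\}.
\]
The point $n$ keeps the output non-empty, and it is the only output if
$L_n=\emptyset$. Otherwise, as is customary in the SCI literature
\cite{Hansen,BCHNS}, we decide membership by a definiteness test. With
$T:=M_n^{-1/2}A_nM_n^{-1/2}$, the rational matrix
\[
  (A_n-tM_n)M_n^{-1}(A_n-tM_n)-n^{-2}M_n
\]
is congruent to $(T-tI)^2-n^{-2}I$. It therefore fails to be positive definite
exactly when $|t-\lambda_k^n|\le1/n$ for some $k$. This can be read off from the
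signs of its leading principal minors, so $(\Gamma_n)$ is arithmetic.

By Proposition~\ref{prop:eig}, each point of $\sigma(\cO)$ is a limit of points
of $\Gamma_n(\cO)$. Conversely, suppose that $t_n\in\Gamma_n(\cO)$ and
$t_n\to t\in\R$ along a subsequence. Choose $k$ with $\lambda_k(\cO)>t+1$. For
large $n$, the point $t_n$ is within $1/n$ of some $\lambda_i^n$ with $i<k$,
whence $t\in\sigma(\cO)$. These two facts imply that
$\dist(z,\Gamma_n(\cO))\to\dist(z,\sigma(\cO))$ for each $z\in\C$. Distance
functions are $1$-Lipschitz, so the convergence is uniform on bounded sets, and
$\dAW(\Gamma_n(\cO),\sigma(\cO))\to0$. \qed

\subsection{Proof of Theorem \ref{th:sci} (ii)}

Let $(\Gamma_n)$ be any convergent sequence of general algorithms, and set
$g_n(\cO):=\dist(0,\Gamma_n(\cO))$. Taking $z=0$ in the definition of $\dAW$, we
see that
\[
  \eqref{eq:Sigma}\ \Longrightarrow\ g_n(\cO)\ge\lambda_1(\cO)-2^{-n},
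  \qquad
  \eqref{eq:Pi}\ \Longrightarrow\ g_n(\cO)\le\lambda_1(\cO)+2^{-n}.
\]
Fix $n$, let $D:=(0,1)^2$, and let $P$ be the finite set of points that
$\Gamma_n$ tests on $D$.

\smallskip\noindent
\emph{Step 1.}
For small $\epsilon>0$, the comb
\[
  D_\epsilon:=\{x\in D:x_2<\epsilon,\text{ or }|x_1-p_1|<\epsilon
  \text{ for some }p\in P\cap D\}
\]
is the inside of a simple polygon, and $D_\epsilon\cap P=D\cap P$. Hence
$g_n(D_\epsilon)=g_n(D)<\infty$. However, the Faber--Krahn inequality gives
$\lambda_1(D_\epsilon)\ge c/\vol(D_\epsilon)\to\infty$ as $\epsilon\to0$, where
$c>0$ is an absolute constant. So \eqref{eq:Sigma} cannot hold throughout $\cS$.

\smallskip\noindent
\emph{Step 2.}
Choose $0<a<b<1$ such that $\R\times(a,b)$ misses $P$. For large $L$, the
dumbbell
\[
  D^L:=D\cup\big((0,2L)\times(a,b)\big)\cup\big((L,2L)\times(0,L)\big)
\]
is the inside of a simple polygon, and $D^L\cap P=D\cap P$. Hence
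$g_n(D^L)=g_n(D)$, while $\lambda_1(D^L)\le2\pi^2/L^2$ by domain monotonicity.
If \eqref{eq:Pi} held throughout $\cS$ for all $n$, then letting $L\to\infty$
would give $g_n(D)\le2^{-n}$ for all $n$. This is impossible, since convergence
forces $g_n(D)\to\lambda_1(D)=2\pi^2$. \qed

\end{document}
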